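# Integrable Schrödinger maps: Hermitian symmetric spaces and the six-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional Schrödinger map equation is known to have an infinite hierarchy of commuting flows when the target is a Hermitian symmetric space. We find one more integrable target, the octonionic six-sphere. There the equation has a Lax pair, a flow and a conservation law for every index not divisible by three, and global smooth periodic solutions. We then prove that no other irreducible Kähler or nearly Kähler target admits even one symmetry of order three or more, and we determine all local symmetries for every such target.

## 1. Introduction

Let $(M,g,J)$ be a connected almost Hermitian manifold with Levi-Civita connection $\nabla^g$. The Schrödinger map equation for $u(x,t)\in M$ is
$$u_t=J\nabla^g_xu_x. \tag{1}$$
A *local field* is a vector $V(u,u_x,\dots,\partial_x^nu)\in T_uM$ that depends smoothly on a finite jet of $u$ and not explicitly on $x,t$. The least such $n$ is its *order*. It is a *symmetry* if the evolution $u_s=V$ commutes with (1).

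For a monomial in the derivatives of $u$, the *degree* is the number of factors and the *weight* is the total number of $x$-derivatives. Coefficients may depend smoothly on $u$.

### Known results

Building on Fordy and Kulish [FK], Terng and Uhlenbeck [TU] constructed a hierarchy of symmetries of (1) for Grassmannians. Terng and Thorbergsson [TT] did so for compact Hermitian symmetric spaces. Anco and Asadi [AA, §6] gave the hierarchy in the intrinsic form $u_s=\mathcal R^{n-1}(u_x)$, $n\ge1$, with an explicit recursion operator $\mathcal R$ and a multi-Hamiltonian structure. Related curve flows on flag manifolds appear in [TT] and, recently, in [DDZ].

Converse results are known for two-component second-order systems [MSY], which covers targets of real dimension two. They are also known for cubic Schrödinger systems [Sv] and for third-order systems of geometric type (see [MS]). Global existence for (1) is known for compact Kähler targets [RRS, WZ].

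On $S^6\subset\operatorname{Im}\mathbb O$, with $J_uy=u\times y$, equation (1) reads
$$u_t=u\times u_{xx}. \tag{2}$$
Chihara's theorem [Ch] gives short-time existence. Ding and Zhong [DZ] showed that (2) is equivalent to the vortex filament equation $\gamma_t=\gamma_x\times\gamma_{xx}$ in $\mathbb R^7$, and to a three-component system of Schrödinger type. I know of no earlier Lax pair, hierarchy or global existence theorem for (2).

### New results

The manifold $M$ is *nearly Kähler* if $(\nabla^g_XJ)X=0$ for all $X$. This includes all Kähler manifolds and $S^6$. Call $M$ *irreducible* if it is not flat and the tangent bundle of its universal cover has no nontrivial $J$-invariant $\nabla^g$-parallel subbundle. Let $\mathfrak a(M)$ be the space of vector fields on $M$ that preserve $J$ and $\nabla^g$.

**Theorem A.** *Let $M$ be an irreducible nearly Kähler manifold, not necessarily complete. Put*
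$$N(M)=\begin{cases}\{1,2,3,\dots\}&\text{if $M$ is locally Hermitian symmetric},\\ \{n\ge1:3\nmid n\}&\text{if $M$ is, up to scale, locally the octonionic } S^6,\\ \{1,2\}&\text{otherwise.}\end{cases}$$
*For each $n\in N(M)$, equation (1) has a unique polynomial symmetry of weight $n$ of the form*
$$V_n=J^{n-1}(\nabla_x^g)^{n-1}u_x+(\text{terms of degree}\ge2).$$
*The $V_n$ commute, and the space of all symmetries is $\mathfrak a(M)\oplus\bigoplus_{n\in N(M)}\mathbb RV_n$.*

Existence in the first case is the known result; there $V_n=\pm\mathcal R^{n-1}(u_x)$. Theorem A extends the hierarchy of [AA] to a new target, proves that the resulting list of targets is complete, and proves that each hierarchy is complete. For example, irreducible Calabi–Yau manifolds and the nearly Kähler $S^3\times S^3$, $\mathbb{CP}^3$ and $SU(3)/T^2$ have no symmetry of order $\ge3$.

Let $\omega=e^{2\pi i/3}$. For $a\in\operatorname{Im}\mathbb O$, define operators on $\mathbb O\otimes\mathbb C$ by
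$$A_az=az-\omega\,za,\qquad B_az=az-\omega^2\,za .$$

**Theorem B.**

1. *For maps into $S^6$, equation (2) is equivalent to $\mathsf U_t-\mathsf V_x+[\mathsf U,\mathsf V]=0$, where*
$$\mathsf U=\lambda A_u,\qquad \mathsf V=\lambda A_{u\times u_x}-2\lambda^2B_u .$$
2. *For every $n\geq 1$ with $3\nmid n$, equation (2) has the symmetry $V_n$. It also has a polynomial conserved density of weight $n+1$ of the form $\rho_n=\langle V_n,u_x\rangle+(\text{terms of degree}\ge3)$.*
3. *For every $u_0\in C^\infty(S^1,S^6)$, equation (2) has a unique smooth solution for all time with $u(0)=u_0$. It satisfies $\sup_t\|u(t)\|_{H^s}<\infty$ for every $s$.*

**Corollary C.** *Let $M$ be a complete nearly Kähler manifold. Equation (1) has a symmetry of order $\ge3$ with invertible leading coefficient if and only if the universal cover of $M$ is a product of copies of $\mathbb C$, Hermitian symmetric spaces and rescaled octonionic six-spheres.*

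I do not treat general almost Hermitian targets, and I do not construct a bi-Hamiltonian structure for (2).

The proofs use several standard ideas: formal symmetries [MSY], resonances of plane waves [ZS, SW], and Drinfeld–Sokolov diagonalization [DS]. The Lax pair is a $\mathbb Z_3$-reduction, in Mikhailov's sense [Mi], by the triality automorphism of $\mathfrak{so}(8,\mathbb C)$.

## 2. Preliminaries

### The canonical connection

On a nearly Kähler manifold let $\nabla=\nabla^g-\frac12J(\nabla^gJ)$. Let $T$ be its torsion and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ its curvature. We use the following standard facts of Gray and Kirichenko (see [G, N]).

- $\nabla=\nabla^g+\frac12T$, and $\nabla g=\nabla J=\nabla T=0$. The manifold is Kähler exactly when $T=0$.
- $\langle T(X,Y),Z\rangle$ is totally skew, and $T(JX,Y)=-JT(X,Y)$.
- $\langle R(X,Y)Z,W\rangle=\langle R(Z,W)X,Y\rangle$. Hence $R(JX,JY)=R(X,Y)$, and $R(JX,Y)$ is symmetric in $X,Y$.
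- A flat nearly Kähler manifold is Kähler.

Extend all tensors complex-multilinearly. For $Y,Z,W\in T^{1,0}M$ we have $T(Y,\bar W)=0$, $T(Y,Z)\in T^{0,1}M$ and $R(Y,Z)=0$. The Bianchi identities with torsion [KN, III.5.3] therefore give
$$R(Z,\bar W)Y-R(Y,\bar W)Z=T(T(Y,Z),\bar W), \tag{3}$$
$$(\nabla_YR)(Z,\bar W)=(\nabla_ZR)(Y,\bar W). \tag{4}$$

Put $\tau_X=T(\cdot,X)$. This endomorphism is skew and anticommutes with $J$. We identify a complex scalar $a'+ia''$ with the endomorphism $a'+a''J$.

### Local fields

Write $D=\nabla_x$ and $u_k=D^{k-1}u_x$. The variables $u,u_1,u_2,\dots$ are coordinates on jets, and (1) is $u_t=K:=Ju_2$.

If a local tensor $F$ has order $m\ge1$, then $DF$ has order exactly $m+1$. In particular, $DF=0$ only if $F$ is a parallel tensor on $M$.

Let $\delta_VF$ be the covariant derivative of $F$ along a variation of the curve with velocity $V$. The bracket of local fields is $[V,W]=\delta_VW-\delta_WV-T(V,W)$, and
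$$\delta_Vu_1=DV+T(V,u_1),\qquad [\delta_V,D]=R(V,u_1),\qquad [\delta_V,\delta_W]=\delta_{[V,W]}+R(V,W).$$

Write $[V,\cdot\,]=\delta_V-\ell_V$. If $V$ has order $n\ge1$, then $\ell_V=\sum_{k\le n}a_kD^k$ is a differential operator with *leading coefficient* $a_n=\partial V/\partial u_n$.

Put $\nabla_t=\delta_K$ and $L=\nabla_t-\ell_K$. Symmetries are the solutions of $LV=0$. The formulas above give
$$\ell_KX=J\big(D^2X+T(DX,u_1)+2T(X,u_2)+R(X,u_1)u_1\big), \tag{5}$$
$$\nabla_tu_1=Ju_3-JT(u_2,u_1),\qquad [\nabla_t,D]=\Omega:=R(Ju_2,u_1). \tag{6}$$

If $V$ is a symmetry, the Jacobi identity shows that $L$ commutes with $\delta_V-\ell_V$. Hence
$$[L,\ell_V]=R(K,V)+[\delta_V,\ell_K],\quad\text{an operator of order at most }1. \tag{7}$$

**Lemma 1.** *Let $V$ be a symmetry of order $n\ge1$ on any nearly Kähler manifold.*

(a) *Its leading coefficient $a$ is a parallel endomorphism commuting with $J$.*

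(b) *There is a polynomial symmetry of weight $n$ whose degree-one part is $au_n$.*

*Moreover, a polynomial symmetry of positive weight with no degree-one part is zero.*

*Proof.* The coefficients of $D^{n+2}$ and $D^{n+1}$ in (7) give
$$[J,a]=0,\qquad 2JDa+[J,a_{n-1}]+[J\tau_{u_1},a]=0.$$
The last two terms of the second equation anticommute with $J$, and the first commutes with $J$. So $Da=0$, which proves (a).

Since (1) is invariant under scaling, $V(u,\varepsilon u_1,\dots,\varepsilon^nu_n)$ is a symmetry for every $\varepsilon$. Its Taylor coefficient of $\varepsilon^n$ proves (b).

Finally, a nonzero polynomial symmetry of positive weight has some order $m\ge1$. By (a) it contains a nonzero term $au_m$. ∎

## 3. The six-sphere: proof of Theorem B

### The Lax pair

Let $l_a,r_a$ denote left and right multiplication in $\mathbb O$, and put $\Sigma z=(ab)z-a(bz)$. The associator is alternating, so
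$$[l_a,l_b]=l_{[a,b]}-2\Sigma,\qquad [r_a,r_b]=-r_{[a,b]}-2\Sigma,\qquad [l_a,r_b]=[r_a,l_b]=\Sigma .$$
For scalars $p,q$ it follows that
$$[l_a-pr_a,\;l_b-qr_b]=l_{[a,b]}-pq\,r_{[a,b]}-(2+p+q+2pq)\Sigma .$$
Since $[a,b]=2a\times b$ and $1+\omega+\omega^2=0$, we obtain
$$[A_a,A_b]=2B_{a\times b},\qquad [B_a,B_b]=2A_{a\times b},\qquad [A_a,B_b]=\Delta_{a,b}. \tag{8}$$
Here $\Delta_{a,b}=l_{[a,b]}-r_{[a,b]}-3\Sigma$ is the standard inner derivation of $\mathbb O$ [Sc, Ch. III]. It is skew in $a,b$. Every derivation $\mathsf d$ of $\mathbb O$ is skew-adjoint and satisfies $[\mathsf d,A_a]=A_{\mathsf da}$ and $[\mathsf d,B_a]=B_{\mathsf da}$.

For arbitrary $\operatorname{Im}\mathbb O$-valued functions $u,w$, put $\mathsf U=\lambda A_u$ and $\mathsf V=\lambda A_w-2\lambda^2B_u$. Then (8) gives
$$\mathsf U_t-\mathsf V_x+[\mathsf U,\mathsf V]=\lambda A_{u_t-w_x}+2\lambda^2B_{u_x+u\times w}. \tag{9}$$
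If $|u|=1$ and $w=u\times u_x$, then $u_x+u\times w=0$ and $w_x=u\times u_{xx}$. This proves part 1. From now on $u$ solves (2) and $w=u\times u_x$.

### Diagonalization

Let $\mathcal G$ consist of the formal series $\sum_{k\le k_0}\lambda^kX_k$ in which $X_k$ is a derivation for $k\equiv0$, some $A_a$ for $k\equiv1$, and some $B_a$ for $k\equiv2\pmod 3$. By (8), $\mathcal G$ is a real Lie algebra.

For $y\in T_uS^6$ put $C_y=\frac14\Delta_{u,y}$, so that $C_yu=y$. Then $\mathcal G=\mathfrak z\oplus\mathfrak p$, where:

- $\mathfrak z$ consists of the series whose coefficients are derivations killing $u$, real multiples of $A_u$, or real multiples of $B_u$;
- $\mathfrak p$ consists of the series whose coefficients have the form $C_y$, $A_y$ or $B_y$ with $y\perp u$.

We have
$$\begin{aligned}\operatorname{ad}A_u:&\quad C_y\mapsto-A_y,\quad A_y\mapsto2B_{Jy},\quad B_y\mapsto4C_y,\\ \operatorname{ad}B_u:&\quad C_y\mapsto-B_y,\quad B_y\mapsto2A_{Jy},\quad A_y\mapsto4C_y.\end{aligned} \tag{10}$$
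Thus $\mathfrak z$ is a subalgebra commuting with $A_u$ and $B_u$, we have $[\mathfrak z,\mathfrak p]\subset\mathfrak p$, and $\lambda\operatorname{ad}A_u$ is invertible on $\mathfrak p$.

The operators $\mathsf D_x=\partial_x-C_{u_x}$ and $\mathsf D_t=\partial_t-C_{u_t}$ annihilate $u$ and obey the Leibniz rule for octonion products. They therefore commute with $A_u$ and $B_u$, and taking commutators with them preserves $\mathfrak z$ and $\mathfrak p$. The commutator $[\mathsf D_t,\mathsf D_x]$ is a derivation killing $u$.

We seek $S=\sum_{k\ge1}\lambda^{-k}S_k\in\mathfrak p$ and $H=\sum_{k\ge1}\lambda^{-k}H_k\in\mathfrak z$ such that
$$e^{\operatorname{ad}S}(\partial_x-\mathsf U)=\mathsf D_x-\lambda A_u+H. \tag{11}$$
Since $\partial_x-\mathsf U=\mathsf D_x-\lambda A_u+C_{u_1}$, comparison of coefficients gives $[A_u,S_1]=-C_{u_1}$ and
$$[A_u,S_{k+1}]-H_k=[\mathsf D_x,S_k]+(\text{terms of degree}\ge2\text{ determined by }S_1,\dots,S_k).$$
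These equations determine $S_k$ and $H_k$ recursively, as polynomials of weights $k$ and $k+1$.

The degree-one part of $S_k$ is $-(\operatorname{ad}A_u)^{-k}C_{u_k}$. By (10), $(\operatorname{ad}A_u)^3$ replaces $y$ by $-8Jy$. So, for nonzero real constants $c_k$ and modulo terms of degree $\ge2$,
$$S_k=c_kB_{J^{k-1}u_k}\quad(k\equiv1),\qquad S_k=c_kA_{J^{k-1}u_k}\quad(k\equiv2). \tag{12}$$

Write $e^{\operatorname{ad}S}(\partial_t-\mathsf V)=\mathsf D_t+\mathsf N$. After eliminating time derivatives by (2), $\mathsf N\in\mathcal G$ has polynomial coefficients. The zero-curvature equation becomes
$$[\mathsf D_t,\mathsf D_x]+[\mathsf D_t,H]-[\mathsf D_x,\mathsf N]+\lambda[A_u,\mathsf N]+[\mathsf N,H]=0. \tag{13}$$
Its $\mathfrak p$-component is $\lambda[A_u,\mathsf N_{\mathfrak p}]=[\mathsf D_x+H,\mathsf N_{\mathfrak p}]$. The highest power of $\lambda$ forces $\mathsf N_{\mathfrak p}=0$. Hence $\mathsf N\in\mathfrak z$.

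### Conservation laws

Let $3\nmid n$. Then $H_n$ and the $\lambda^{-n}$-coefficient of $\mathsf N$ are scalar multiples $h_n$ and $j_n$ of the same operator, $A_u$ or $B_u$. The terms $[\mathsf D_t,\mathsf D_x]$ and $[\mathsf N,H]$ contain only powers of $\lambda^3$. So (13) gives $\partial_th_n=\partial_xj_n$.

In degree one, (11) says that $H$ vanishes and $[S,\mathsf D_x-\lambda A_u]=-C_{u_1}$. In degree two it therefore says that $H$ is the $\mathfrak z$-component of $\frac12[S,C_{u_1}]$.

The $\mathfrak z$-component of $[A_y,C_{u_1}]=-A_{C_{u_1}y}$ is $\langle y,u_1\rangle A_u$, and likewise for $B$. By (12),
$$h_n=\tfrac12c_n\langle J^{n-1}u_n,u_1\rangle+(\text{degree}\ge3).$$
Take $\rho_n=2h_n/c_n$.

### Symmetries

Put $\mathcal Z=e^{-\operatorname{ad}S}(\lambda^nA_u)$ if $n\equiv1$, and $\mathcal Z=e^{-\operatorname{ad}S}(\lambda^nB_u)$ if $n\equiv2$. Then $\mathcal Z\in\mathcal G$. Since $H,\mathsf N\in\mathfrak z$,
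$$\mathcal Z_x=[\mathsf U,\mathcal Z],\qquad \mathcal Z_t=[\mathsf V,\mathcal Z].$$

The $\lambda^0$-coefficient $\mathcal Z_0$ is a derivation, so $X=\mathcal Z_0u$ is tangent to $S^6$. It is a polynomial of weight $n$. By (10) and (12), its degree-one part is a nonzero real multiple of $J^{n-1}u_n$. We show that $X$ is a symmetry.

Let $P$ be the part of $\mathcal Z$ containing the positive powers of $\lambda$. Taking positive powers in the two equations for $\mathcal Z$ gives
$$[\mathsf U,P]-P_x=\lambda A_X,\qquad [\mathsf V,P]-P_t=\lambda A_{w'}-2\lambda^2B_X$$
for some polynomial $w'$ of weight $n+1$.

The left sides form an infinitesimal gauge transformation of $(\mathsf U,\mathsf V)$, so they satisfy the linearized zero-curvature equation. Linearizing (9) gives
$$X_t=w'_x,\qquad X_x+X\times w+u\times w'=0.$$

Let $\dot w=X\times u_x+u\times X_x$ be the variation of $w$ along $X$. Varying the identity $u_x+u\times w=0$ shows that $\dot w$ also satisfies the second equation. So $f=w'-\dot w$ satisfies $u\times f=0$; that is, $f$ is normal to the sphere.

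On the other hand, $f_x=X_t-\dot w_x=[K,X]$ is tangent. If $f$ had order $m\ge1$, then $\partial f_x/\partial u_{m+1}=\partial f/\partial u_m$ would be nonzero, normal and tangent, which is impossible. So $f$ has order zero and positive weight, and therefore $f=0$. Hence $[K,X]=0$. This proves part 2.

### Global existence

Chihara [Ch, Theorem 1] proves the following for maps from the circle to a compact almost Hermitian manifold. For $k\ge3$ and $u_0\in H^{2k}$, there is a unique solution in $C([-t_0,t_0];H^{2k})$, where $t_0>0$ depends only on $\|u_0\|_{H^6}$. So it suffices to bound the Sobolev norms of smooth solutions uniformly in time.

Put $q=u_x$. The density $\rho_1$ shows that $\|q\|_{L^2}$ is conserved. Let $s\ge3$ with $s\not\equiv2\pmod3$, so that $3\nmid 2s-1$. Integration by parts gives
$$\int\rho_{2s-1}\,dx=\|\partial_x^{s-1}q\|_{L^2}^2+\sum\int m\,dx .$$
Each $m$ is a monomial with bounded coefficient, of degree $d\ge3$ in $q$ and its derivatives, with $2s-d$ derivatives in total. After further integration by parts, no factor carries more than $s-1$ derivatives.

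Put the two most differentiated factors in $L^2$ and the others in $L^\infty$. The Gagliardo–Nirenberg inequality gives
$$\Big|\int m\,dx\Big|\le C\|q\|_{H^{s-1}}^{\theta}\|q\|_{L^2}^{d-\theta},\qquad \theta=\frac{2s-1-d/2}{s-1}<2 .$$
Young's inequality now bounds $\|q\|_{H^{s-1}}$ in terms of conserved quantities. Since $s$ can be arbitrarily large, part 3 follows. ∎

### The Hermitian symmetric case

The same argument gives the known hierarchy, for compact and noncompact type alike. Realize an irreducible Hermitian symmetric space as an adjoint orbit in a simple Lie algebra $\mathfrak g$, with $J=\operatorname{ad}u$. Then (1) is $u_t=[u,u_{xx}]$. Set
$$a\times b=[a,b],\qquad A_a=B_a=2\operatorname{ad}a,\qquad \Delta_{a,b}=4\operatorname{ad}[a,b].$$
Formulas (8)–(10) still hold. Take for $\mathcal G$ all series with coefficients in $\operatorname{ad}\mathfrak g$, and for $\mathfrak z$ and $\mathfrak p$ the kernel and image of $\operatorname{ad}A_u$.

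Now $\lambda^nA_u\in\mathcal G$ for every $n$, and $\operatorname{ad}A_u=2J$ on $\mathfrak p$. The subsections "Diagonalization" and "Symmetries" apply with the normal space $\ker\operatorname{ad}u$. They give $V_n$ for all $n\ge1$.

## 4. There are no other integrable targets

In this section $M$ is irreducible and simply connected, and it has a symmetry $V$ of order $n\ge1$ with leading coefficient $a\ne0$. By Lemma 1 we may take $V$ polynomial of weight $n$.

**Lemma 2.** *If $T\ne0$, every $J$-linear endomorphism of $T_pM$ commuting with all $\tau_X^2$ is a complex scalar.*

*Proof.* Call a complex subspace $E\subset T_pM$ an *ideal* if $T(E,E^\perp)=0$. By total skewness, this is equivalent to $T(T_pM,E)\subset E$. Intersections and orthogonal complements of ideals are ideals.

An ideal invariant under the holonomy of $\nabla$ extends to a $\nabla^g$-parallel subbundle, so it is $0$ or $T_pM$. In particular $\{X:\tau_X=0\}=0$.

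Write $T_pM=\bigoplus E_i$ as an orthogonal sum of minimal ideals. Any minimal ideal $E$ satisfies $0\ne T(E,E_i)\subset E\cap E_i$ for some $i$, so $E=E_i$. The holonomy group is connected and permutes these finitely many ideals, so it preserves each of them. Hence $T_pM$ has no nontrivial ideal.

Now let $E$ be an eigenspace of the given endomorphism. It is invariant under every $\tau_X^2$. For $Y\in E$ and $Z\in E^\perp$ we get $\langle T(Y,X),T(Z,X)\rangle=0$ for all $X$. Taking $X=Y+Z$ gives $T(Y,Z)=0$. So $E$ is an ideal, and $E=T_pM$. ∎

### Removing the antilinear terms

Put $\tau=\tau_{u_1}$ and $\Theta=\frac12R(Ju_1,u_1)$. Split $\ell_K=\ell^++\ell^-$ into its $J$-linear and $J$-antilinear parts.

Write $u_1=v+\bar v$ with $v\in T^{1,0}M$, so that $\Theta=iR(v,\bar v)$. For $Z\in T^{1,0}M$, identity (3) gives $R(Z,\bar v)v=R(v,\bar v)Z-\tau^2Z$. So, by (5),
$$\ell^+=JD^2+\Theta-J\tau^2,\qquad \ell^-=J\tau D+(\text{order }0).$$

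We now use formal pseudodifferential operators in $D$. Seek $\Gamma=\sum_{k\ge1}\gamma_kD^{-k}$ with antilinear coefficients, and $F$ with $J$-linear coefficients, such that $L(1+\Gamma)=(1+\Gamma)(\nabla_t-F)$. This means
$$F=\ell^++\ell^-\Gamma,\qquad [\nabla_t,\Gamma]=\ell^-+\ell^+\Gamma-\Gamma F .$$
The coefficient of $D^{2-k}$ in the second equation expresses $2J\gamma_k$ through the earlier coefficients. So a solution exists, with $\gamma_k$ polynomial of weight $k$ and $\gamma_1=-\frac12\tau$. It follows that
$$F=JD^2+F_0+F_1D^{-1}+\cdots,\qquad F_0=\Theta-\tfrac32J\tau^2 .$$

Let $\Lambda=aD^n+b_1D^{n-1}+b_2D^{n-2}+\cdots$ be the $J$-linear part of $(1+\Gamma)^{-1}\ell_V(1+\Gamma)$. Each $b_k$ is polynomial of weight $k$. By (7),
$$[\nabla_t-F,\Lambda]\ \text{ has order at most }1. \tag{14}$$

**Lemma 3.** *The coefficient $a$ is a complex scalar. If $n\ge2$, then $b_1=0$.*

*Proof.* Being parallel, $a$ commutes with every $R(X,Y)$. We show that it also commutes with every $\tau_X^2$.

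If $n\ge2$, the coefficient of $D^n$ in (14) gives $2JDb_1+[F_0,a]=0$. Only the first term can contain $u_2$, and $b_1$ is linear in $u_1$. So $b_1=0$, and then $[\tau^2,a]=0$.

If $n=1$, the degree-two part of $L(au_1)=0$ reads
$$aT(Y,X)+T(aY,X)+2T(aX,Y)=0 .$$
Setting $Y=X$ gives $T(aX,X)=0$, so $T(aX,Y)=-T(aY,X)$. Hence $a\tau_X=\tau_Xa$.

If $T\ne0$, Lemma 2 finishes the proof. If $T=0$, the eigenspaces of $a$ are $\nabla^g$-parallel, and irreducibility finishes it. ∎

### Resonances

**Lemma 4.** *We have $a\in i^{n-1}\mathbb R$. If $T\ne0$, then $3\nmid n$.*

*Proof.* By (5) and (6),
$$\begin{aligned}L(au_n)={}&-J\big(aD^{n-1}T(u_2,u_1)+T(au_{n+1},u_1)+2T(au_n,u_2)\big)\\&+a\sum_{j=1}^{n-1}D^{n-1-j}(\Omega u_j)-JR(au_n,u_1)u_1 .\end{aligned} \tag{15}$$
Write $V=au_n+V'+V''+\cdots$, where $V'$ and $V''$ have degrees two and three.

Fix $p\in M$ and a solution $q(x,t)\in T_pM\otimes\mathbb C$ of $q_t=Jq_{xx}$. In any polynomial identity we may substitute $u=p$ and $u_k=\partial_x^{k-1}q$. If a field $W$ has degree $d$, then $LW$ has no terms of lower degree. Its degree-$d$ part becomes $(\partial_t-J\partial_x^2)W$ under this substitution.

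*Case $T\neq0$.* Choose $Y,Z\in T^{1,0}_pM$ with $T(\bar Y,\bar Z)\ne0$, and take
$$q=e^{\alpha x-i\alpha^2t}\bar Y+e^{\beta x-i\beta^2t}\bar Z,\qquad \alpha=\omega,\quad\beta=\omega^2 .$$
The product of the two exponentials is $e^{-x+it}$, which is annihilated by $\partial_t-i\partial_x^2$. Consider the coefficient of $e^{-x+it}$ in the $(1,0)$-component of the degree-two part of $LV$. The term $V'$ does not contribute to it, so (15) gives
$$a(\alpha+\beta)^{n-1}(\alpha-\beta)+\bar a\big(\alpha^{n-1}(\alpha+2\beta)-\beta^{n-1}(\beta+2\alpha)\big)=0 .$$
Here $\alpha+\beta=-1$, $\alpha+2\beta=\alpha(\alpha-\beta)$ and $\beta+2\alpha=-\beta(\alpha-\beta)$. Therefore
$$(-1)^{n-1}a+(\omega^n+\omega^{2n})\bar a=0 .$$
If $3\mid n$, this gives $|a|=2|a|$, which is impossible. Otherwise it gives $\bar a=(-1)^{n-1}a$.

*Case $T=0$.* Now (15) has no degree-two part, so $\partial_t-J\partial_x^2$ annihilates $V'$ under every substitution. On a product of exponentials with exponents $\alpha,\beta$, this operator acts by $i(\pm\alpha^2\pm\beta^2\pm(\alpha+\beta)^2)$. This is a nonzero polynomial in $\alpha,\beta$ for every choice of signs. Hence $V'=0$.

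Since $M$ is Kähler and not flat, there are $p$ and $Z\in T^{1,0}_pM$ with $R(Z,\bar Z)Z\ne0$. Take $q=e^{x+it}Z+e^{-x-it}\bar Z$. Then $Jq_x=iq$, so $\Omega$ vanishes identically under the substitution.

Consider the coefficient of $e^{x+it}$ in the $(1,0)$-component of the degree-three part of $LV$. The term $V''$ does not contribute to it. So (15) gives
$$\big(a-(-1)^{n-1}\bar a\big)R(Z,\bar Z)Z=0,$$
and again $\bar a=(-1)^{n-1}a$. ∎

### The curvature is parallel

Define the endomorphism-valued quadratic form
$$Q(X,X)=-JR(JX,X)-\tfrac32\tau_X^2 .$$
It satisfies $Q(JX,JY)=Q(X,Y)$. Write $Q=Q(u_1,u_1)$, so that $\Theta+F_0=JQ$.

**Lemma 5.** *If $n\ge3$, then $\nabla R=0$ and $b_2=\frac n2aQ$.*

*Proof.* The coefficient of $D^{n-1}$ in (14) gives $na(\Omega+DF_0)=2JDb_2$. Since $R(JX,Y)$ is symmetric,
$$\Omega=D\Theta-\tfrac12(\nabla_{u_1}R)(Ju_1,u_1).$$
Therefore
$$D(naJQ-2Jb_2)=\tfrac n2a(\nabla_{u_1}R)(Ju_1,u_1).$$
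The right side has order at most one, so $naJQ-2Jb_2$ has order zero. It also has weight two, so it vanishes. This gives the formula for $b_2$, and it shows that $(\nabla_XR)(JX,X)=0$ for all $X$.

Put $X=Y+\bar Y$ and separate the terms by their degrees in $Y$ and $\bar Y$. This gives $(\nabla_YR)(Y,\bar Y)=0$. By (4) and polarization, $(\nabla_YR)(Z,\bar W)=0$ for all $Y,Z,W\in T^{1,0}M$. Since $R$ has type $(1,1)$, complex conjugation gives $\nabla R=0$. ∎

### The six-sphere is forced

**Lemma 6.** *If $n\ge3$ and $T\ne0$, then $M$ is, up to scale, locally isomorphic to the octonionic $S^6$.*

*Proof.* By Lemma 4, $n\ge4$. By Lemma 5, $\Omega=D\Theta$, so $\mathcal T=\nabla_t+\Theta$ commutes with $D$. We have
$$\nabla_t-F=\mathcal T-JD^2-JQ-F_1D^{-1}-\cdots .$$
Since $a$ is a scalar, $b_1=0$ and $[Q,b_2]=0$, the coefficient of $D^{n-2}$ in (14) gives
$$[\mathcal T,b_2]=D\Big(2Jb_3+JDb_2-\tbinom n2aJDQ-naF_1\Big).$$
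So $[\mathcal T,Q]$ is the total derivative of a polynomial of weight three.

The tensor $Q$ is parallel, and $Q(Ju_2,u_2)=0$. So (6) gives
$$[\mathcal T,Q]=2D\big(Q(Ju_2,u_1)\big)-2Q(JT(u_2,u_1),u_1)+[\Theta,Q].$$
The last two terms therefore sum to $DE$ for some $E$ of weight three. They have order at most two, so $E$ is a cubic form in $u_1$. Comparing the terms containing $u_2$,
$$\frac{\partial E}{\partial u_1}\cdot u_2=-2Q(JT(u_2,u_1),u_1).$$
Setting $u_2=u_1$ gives $3E=0$. Since $JT(Y,X)=-T(JY,X)$, we conclude that
$$Q(T(Y,X),X)=0\quad\text{for all }X,Y.$$

Each scalar component of $Q$ at a point has the form $\langle PX,Y\rangle$, with $P$ self-adjoint and $J$-linear. The last identity says that $\langle T(X,Y),PZ\rangle$ is totally skew. Hence
$$\langle PT(X,Y),Z\rangle=\langle T(Y,Z),PX\rangle=\langle T(PX,Y),Z\rangle .$$
So $P$ commutes with every $\tau_Y$, and Lemma 2 shows that $P$ is a real scalar. Thus $Q(X,X)=|X|^2Q_*$ for a self-adjoint endomorphism $Q_*$.

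By the pair symmetry of $R$, the expression
$$\langle Q(X,X)Y,Y\rangle=\langle R(JX,X)Y,JY\rangle+\tfrac32|T(X,Y)|^2$$
is symmetric in $X,Y$. So $Q_*$ is a scalar $c$, which is constant because $Q$ is parallel. We have shown that
$$R(JX,X)=J\big(c|X|^2+\tfrac32\tau_X^2\big). \tag{16}$$

Polarizing (16), for $Y,Z,W\in T^{1,0}M$ we get
$$R(Y,\bar W)Z=c\langle Y,\bar W\rangle Z-\tfrac34T(T(Y,Z),\bar W).$$
Substitute this in (3) and pair with $\bar W'$. The result is
$$\langle T(Y,Z),\overline{T(W,W')}\rangle=2c\big(\langle Y,\bar W\rangle\langle Z,\bar W'\rangle-\langle Z,\bar W\rangle\langle Y,\bar W'\rangle\big). \tag{17}$$
So $c>0$, and $T:\Lambda^2T^{1,0}M\to T^{0,1}M$ is injective. If $m=\dim_{\mathbb C}M$, this gives $\binom m2\le m$. Since $T$ defines a nonzero $(3,0)$-form, $m=3$.

By (17), there is a unitary basis of $T^{1,0}_pM$ with $T(e_1,e_2)=\sqrt{2c}\,\bar e_3$ and cyclically. Then (16) determines $R$. So $(g,J,T,R)$ at a point is determined by $c$, up to a linear isomorphism.

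By Theorem B, $S^6$ has a symmetry of order four, so everything above applies to $S^6$ as well. Rescale $g$ so that $M$ and $S^6$ have the same constant $c$. For connections with parallel torsion and curvature, a linear isomorphism of tangent spaces that matches these tensors extends to a local affine isomorphism [KN, VI.7.4]. This isomorphism preserves the parallel tensors $g$ and $J$. ∎

## 5. Proofs of Theorem A and Corollary C

**Proof of Theorem A.** The symmetries $V_1=u_1$ and $V_2=K$ always exist. In the first two cases, Section 3 constructs $V_n$ locally for every $n\in N(M)$. By the last assertion of Lemma 1, $V_n$ is unique on every open set, so the local fields glue.

The bracket $[V_m,V_n]$ is a polynomial symmetry of weight $m+n$. Its degree-one part is $J^{m+n-2}(u_{m+n}-u_{m+n})=0$. By Lemma 1 it vanishes.

Now let $V$ be any symmetry of order $n\ge1$, and lift it to the universal cover. Lemmas 4, 5 and 6 show that $n\in N(M)$. Lemmas 3 and 4 show that its leading coefficient is $\kappa J^{n-1}$ with $\kappa\in\mathbb R$. So $V-\kappa V_n$ has lower order.

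By induction we reach a vector field $X$ on $M$. For such a field,
$$[X,K]=(\mathcal L_XJ)u_2+J(\mathcal L_X\nabla^g)(u_1,u_1),$$
which vanishes exactly when $X\in\mathfrak a(M)$. ∎

**Proof of Corollary C.** Work on the universal cover. Suppose $E$ is a $J$-invariant $\nabla^g$-parallel subbundle, $X\in E$ and $Y\in E^\perp$. Then $(\nabla^g_XJ)Y=-(\nabla^g_YJ)X$ lies in $E\cap E^\perp=0$. So the de Rham splitting along $E$ also splits $J$. Hence the cover is a product of some $\mathbb C^m$ and irreducible nearly Kähler manifolds.

Write the cover as $M'\times M''$ with $M'$ irreducible, and let $V$ be a symmetry. The operator $L$ and the right side of (7) are block diagonal. So each off-diagonal block of $\ell_V$ commutes with $L$.

Suppose such a block is nonzero, with leading coefficient $a$. The arguments of Lemma 1 and of the case $n\geq2$ of Lemma 3 apply to this block whatever its order, because its commutator with $L$ vanishes exactly. They show that $a$ is parallel and commutes with all $R(X,Y)$ and $\tau_X^2$. The same then holds for the adjoint $a^*$.

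For $X,Y$ tangent to $M'$, these operators vanish on $TM''$. Their common kernel in $TM'$ is a proper $J$-invariant $\nabla^g$-parallel subbundle, so it is zero. One of $a$ and $a^*$ maps $TM''$ into that kernel. Hence $a=0$, a contradiction.

Thus every symmetry is a sum of symmetries of the factors. If it has order $n\ge3$ and invertible leading coefficient, then every irreducible factor has a symmetry of order $n$, and Theorem A applies.

Conversely, on a product of the stated kind, take the sum of the fields $V_4$ of the factors, with $V_4=J^3u_4$ on $\mathbb C^m$. By the uniqueness in Lemma 1, this symmetry descends to $M$. ∎

**Remark (the Hasimoto transform on $S^6$).** On the unit sphere, $|T(X,Y)|=1$ when $X,JX,Y$ are orthonormal, so $c=1$. The commuting operators $D$ and $\mathcal T$ preserve $g$, $J$ and $T$. Along a solution with $x\in\mathbb R$ we can therefore choose a frame parallel for both, identifying $T_uS^6$ with $\mathbb C^3$ so that $T(p,q)=\overline{p\times q}$. By (6) and (16), the coordinate vector $q$ of $u_x$ satisfies
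$$q_t=i\Big(q_{xx}+\tfrac12|q|^2q+\overline{q\times q_x}\Big).$$
This $SU(3)$-invariant deformation of the three-component nonlinear Schrödinger equation plays for $S^6$ the role that the Fordy–Kulish systems play in [AA].
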